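\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\hh}{{\mathrm H}}
\newcommand{\Sieg}{{\mathfrak H}_2}

\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\begin{document}

\title[The Severi problem via period matrices]{The Severi problem for abelian surfaces via period matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zahariuc's classification of the irreducible components of the Severi varieties of a general abelian surface in the primitive class, by writing down their equations in terms of period matrices.
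\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: intro}

All varieties are complex, and homology has integer coefficients. Neighborhoods and paths are taken in the classical topology.

A Severi variety parametrizes the curves of given class and geometric genus on a surface, and the Severi problem asks for its irreducible components. Harris showed that there is only one in the case of the plane \cite{Ha86}; for K3 surfaces, see \cite{BLC21}. Curves in the primitive class of an abelian surface were counted by Bryan and Leung \cite{BL99}. Their Severi problem was posed by Knutsen, Lelli-Chiesa and Mongardi \cite[Question 4.2]{KLM19} and solved by Zahariuc \cite{Za22}. The purpose of this paper is to give a simpler proof of his theorem.

Let $A$ be an abelian surface with a polarization $\lambda:A\to A^\vee$ of type $(1,d)$, and let $\beta\in\hh_2(A)$ be the corresponding curve class. The Severi variety $V_g(A,\beta)$ is the space of unramified maps $f:C\to A$ with $f_*[C]=\beta$, where $C$ is a smooth connected projective curve of genus $g$. Define $\mu:A^\vee\to A$ by $\mu\lambda=d\cdot\mathrm{id}_A$, and let $\Sigma_g$ be the set of isomorphism classes of isogenies $\theta:A'\to A$ for which
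$$ \deg\theta \mid d, \qquad d/\deg\theta\geq g-1, \qquad \text{$\mu$ factors through $\theta$.} $$
We write $V_g(A,\beta;\theta)$ for the locus of maps which factor through $\theta$ and through no isogeny of larger degree.

\begin{thm}[{\cite[Theorem 1.1]{Za22}}]\label{thm: main}
If $A$ is a general $(1,d)$-polarized abelian surface and $3\leq g\leq d+1$, then
$$ V_g(A,\beta)=\bigsqcup_{\theta\in\Sigma_g}V_g(A,\beta;\theta), $$
and each term on the right is nonempty and irreducible.
\end{thm}

The only earlier proof we know of is the one in \cite{Za22}, and we keep its outline. The surface is specialized to a product $E\times F$ of elliptic curves, following \cite{BL99}. Every component of the Severi variety then specializes to a `comb', made of a copy of $E$ and $g-1$ teeth which are isogenies onto $F$. Different combs are compared by merging two teeth into a cover of genus $2$ and splitting this cover in another way. This move, the class of covers it passes through, and the connectedness statement in Lemma \ref{lem: moves} are all due to Zahariuc.

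The difficulty is to show that the move does not change the component of the Severi variety on a nearby surface. In \cite[\S\S3--4]{Za22}, this rests on a necessary condition for a stable map to deform out of $E\times F$. The condition is proved by repeated base changes and blowups of the family of surfaces, in the manner of \cite{Ch02}, and is then combined with a study of a moduli stack of covers and with dimension counts on boundary divisors. Existence and smoothness are obtained separately, from the reduced obstruction theory of \cite{KT14}.

We replace these arguments with one computation (Proposition \ref{prop: local model}). Let $t$ be the parameter of the family of surfaces, and let $s_j$ be the parameter of the node at which the $j$th tooth is attached. The deformations of a comb are cut out by linear equations in the period matrix of the curve. The equations which link $E$ to the $j$th tooth have the form $s_ju_j=t\gamma_j$, for vectors $u_j$ and $\gamma_j\neq0$. When $t\neq0$, they can be rewritten as
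$$ u_j=h_j\gamma_j, \qquad t=s_jh_j. $$
At the combs we need, the implicit function theorem applies to the first equation, and the second then shows that the nearby fibers are locally products of discs and annuli. They are nonempty, which gives existence, and connected, which gives irreducibility. The family of surfaces is never modified, and no obstruction theory is used.

The ingredients of the computation are known. Stable maps with sources of compact type are described through the Torelli map in \cite{GL24}, for elliptic targets. The expansion of the period matrix at a node goes back to \cite{Fa73, Ya80}, and is used in \cite{Dr25} to study a fiber product of Torelli maps; we need only its first term, and we include the proof. Linear slices of the Siegel space, as in \S\ref{ssec: genus 2}, are familiar from the theory of isoperiodic forms \cite{Mc14, CDF15}. No result of \cite{Za22} is assumed.

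\section{Severi varieties near a product surface}\label{sec: families}

\subsection{Isogenies and the specialization}\label{ssec: specialization}
Fix $3\leq g\leq d+1$. Let $z,w$ be the coordinates on $\cc^2$. To a point $\left(\begin{smallmatrix}\tau&t\\t&\sigma\end{smallmatrix}\right)$ of the Siegel space $\Sieg$, we associate the quotient $A_t$ of $\cc^2$ by the lattice with basis
\begin{equation}\label{eqn: lattice}
e_1=(1,0),\qquad e_2=(\tau,t),\qquad e_3=(0,1/d),\qquad e_4=(t,\sigma).
\end{equation}
The class
$$ \beta=e_1\wedge e_2+d\,e_3\wedge e_4\in{\textstyle\bigwedge^2}\hh_1(A_t)=\hh_2(A_t) $$
is a polarization of type $(1,d)$, and every $(1,d)$-polarized abelian surface arises in this way \cite[Ch.~8]{BiL04}. We have $A_0=E\times F$, with $\hh_1(E)=\langle e_1,e_2\rangle$ and $\hh_1(F)=\Lambda:=\langle e_3,e_4\rangle$.

Isogenies onto $A_t$ correspond to sublattices of finite index in $\hh_1(A_t)$. By covering space theory, a map factors through an isogeny exactly when its image in $\hh_1(A_t)$ lies in the corresponding sublattice. The alternating form of the polarization is $\pm d$ on $(e_1,e_2)$, $\pm1$ on $(e_3,e_4)$, and zero on the other pairs, so the image of $\mu_*=d\lambda_*^{-1}$ is $\langle e_1,e_2\rangle\oplus d\Lambda$. Call a sublattice $\Gamma\subseteq\Lambda$ \emph{admissible} if its index $m$ divides $d$ and $d/m\geq g-1$. Such a lattice contains $d\Lambda$. Hence $\Sigma_g$ corresponds to the lattices $\langle e_1,e_2\rangle\oplus\Gamma$ with $\Gamma$ admissible, and the loci in Theorem \ref{thm: main} are the subsets
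$$ V_t(\Gamma)=\{f: f_*\hh_1(C)=\langle e_1,e_2\rangle\oplus\Gamma\} $$
of $V_t:=V_g(A_t,\beta)$. They are disjoint, open and closed, since $f_*\hh_1(C)$ is locally constant in families.

\begin{prop}\label{prop: small t}
Fix any $\tau$ and $\sigma$ in the upper half plane. For all sufficiently small $t\neq0$, the irreducible components of $V_t$ are precisely the $V_t(\Gamma)$ with $\Gamma$ admissible.
\end{prop}

This implies Theorem \ref{thm: main}. Indeed, let $M$ be the quotient of $\Sieg$ which parametrizes our surfaces with a full level $3d$ structure. It is an irreducible quasi-projective variety with a universal family. The spaces $V_t$ and $V_t(\Gamma)$ are fibers of $M$-schemes of finite type, so the conclusion of the theorem holds on a constructible subset of $M$ \cite[9.7.7]{EGA}. By the proposition, the preimage of this subset in $\Sieg$ contains a punctured disc in each of the convex slices on which $\tau,\sigma$ are constant. The subset is therefore Zariski dense, and so contains a dense Zariski open set.

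From now on, $\tau$ and $\sigma$ are fixed, and $t$ varies in a small disc $\Delta$. Let $X\to\Delta$ be the coarse moduli space of genus $g$ stable maps of class $\beta$ to the surfaces $A_t$, pulled back from $M$ and given the reduced structure. It is proper over $\Delta$ with projective fibers \cite{FP97}, and $V_t$ is Zariski open in $X_t$.

\subsection{The period equations}\label{ssec: periods}
Let $C$ be a stable curve of compact type, possibly with marked points, and let $K$ be its Kuranishi space \cite[Ch.~XI]{ACG11}, which we shrink as needed. A symplectic basis $a_i,b_i$ of $\hh_1(C)$ gives one on each curve of the Kuranishi family. Let $\omega_i$ be the sections of the relative dualizing sheaf with $\int_{a_j}\omega_i=\delta_{ij}$. The period matrix $\Omega=(\int_{b_j}\omega_i)$ is symmetric and holomorphic on $K$.

For $\zeta\in\hh^1(C,\cc)$, let $\zeta(a)$ and $\zeta(b)$ be the vectors of $a$-periods and $b$-periods, and put
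$$ \Pi(\zeta)=\zeta(b)-\Omega\,\zeta(a)=\Big(\int\omega_i\wedge\zeta\Big)_i. $$
This function on $K$ vanishes exactly where $\zeta$ is the class of a holomorphic form. Since $\Omega$ is symmetric, any two classes satisfy
\begin{equation}\label{eqn: bilinear}
\zeta(a)\cdot\Pi(\xi)-\xi(a)\cdot\Pi(\zeta)=\zeta(a)\cdot\xi(b)-\xi(a)\cdot\zeta(b)=\int_C\zeta\wedge\xi.
\end{equation}

Now let $f\in X$ be a map with such a source $C$. The homomorphism $f_*:\hh_1(C)\to\langle e_1,\ldots,e_4\rangle$ is constant under deformation. Through \eqref{eqn: lattice}, it defines classes $f^*dz$ and $f^*dw$ for every $t$. It is induced by a map from a deformation of $C$ to $A_t$ if and only if
\begin{equation}\label{eqn: period equations}
\Pi(f^*dz)=\Pi(f^*dw)=0.
\end{equation}
The map is then unique up to translation, and is obtained, also in families, by integrating the two holomorphic forms. Thus, if $S\subset K\times\Delta$ is the solution set of \eqref{eqn: period equations} and $U\subset\cc^2$ is a small ball of translations, then $S\times U$ is an orbifold chart of $X$ at $f$. In particular, $S\times U\to X$ is open and has finite fibers.

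The form $dz\wedge dw$ vanishes on $\beta$ for every $t$, so \eqref{eqn: bilinear} gives a linear relation among the $2g$ equations \eqref{eqn: period equations}:
\begin{equation}\label{eqn: relation}
(f^*dz)(a)\cdot\Pi(f^*dw)=(f^*dw)(a)\cdot\Pi(f^*dz).
\end{equation}

\begin{lem}\label{lem: points}
Let $W\subset X_t$ be the closure of an irreducible component of $V_t$. Then any $g$ points of $A_t$ lie on the image of some map in $W$.
\end{lem}

\begin{proof}
At any $f\in V_t$, the relation \eqref{eqn: relation} is nontrivial, because a nonzero holomorphic form has a nonzero $a$-period. Hence
$$ \dim W\geq(3g-3)-(2g-1)+2=g. $$
As $\beta$ is primitive, each map in $V_t$ is the normalization of its image, so distinct maps have distinct images. An irreducible family of distinct curves of positive dimension sweeps out a dense subset of $A_t$, and its members through a general point form a nonempty subfamily of codimension one. By induction, the lemma holds for $g$ general points. Since $W$ is compact, it holds for any $g$ points.
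\end{proof}

We will also need the behavior of $\Omega$ at a node. Suppose that a node separates $C$ into $C'$ and $C''$, and that the symplectic basis is the union of bases for $C'$ and $C''$. Near the node, the Kuranishi family has equation $xy=s$, where $s$ is a coordinate on $K$, and $x$ and $y$ run along $C'$ and $C''$ respectively.

\begin{lem}[{cf. \cite{Fa73, Ya80}}]\label{lem: plumbing}
If $\omega_i$ belongs to $C'$ and $\omega_j$ belongs to $C''$, then $\Omega_{ij}$ is divisible by $s$, and along $\{s=0\}$ we have
$$ \Omega_{ij}/s=\kappa\,\frac{\omega_i}{dx}\Big|_{x=0}\,\frac{\omega_j}{dy}\Big|_{y=0}, $$
where $\kappa\neq0$ is an absolute constant.
\end{lem}

\begin{proof}
The vanishing cycle is homologous to zero. Near the node, $\omega_i$ and $\omega_j$ therefore have fiberwise primitives
$$ G=\sum_{n\geq1}(l_nx^n+r_ny^n) \qquad\text{and}\qquad G'=\sum_{n\geq1}(l'_nx^n+r'_ny^n), $$
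with coefficients holomorphic on $K$. When $s=0$, each form vanishes on the opposite side of the node, so $r_n=l'_n=0$. When $s\neq0$, cut the curve along a circle $|x|=\mathrm{const}$, and apply Riemann's bilinear relation to the side of $C''$. There $\omega_i\wedge\omega_j=0$ and the $a$-periods of $\omega_i$ vanish, so only one period term and the boundary term remain:
$$ \pm\Omega_{ij}=\oint G\,dG'=2\pi\sqrt{-1}\sum_{n\geq1}ns^n(r_nl'_n-l_nr'_n). $$
The right side is $-2\pi\sqrt{-1}\,l_1r'_1s$ modulo $s^2$.
\end{proof}

\subsection{Combs}\label{ssec: combs}
The following maps are the only points of $X_0$ that we will need.

\begin{defn}\label{defn: comb}
A \emph{tooth} is a nonconstant map $\phi:(D,p)\to(F,0)$ from a stable pointed curve of compact type. Take teeth $\phi_j:(D_j,p_j)\to(F,0)$, $j=1,\ldots,k$, of total genus $g-1$ and total degree $d$, distinct points $x_1,\ldots,x_k\in E$, and a point $q\in F$. Glue each $p_j$ to $x_j$, map $E$ onto $E\times\{q\}$ by $x\mapsto(x,q)$, and map $D_j$ to $\{x_j\}\times F$ by $q+\phi_j$. The resulting point of $X_0$ is called a \emph{comb}.

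A comb is \emph{simple} if its teeth are isogenies of elliptic curves. Its \emph{type} is then the tuple of lattices $\Gamma_j=\phi_{j*}\hh_1(D_j)$.
\end{defn}

Thus a type is any tuple $(\Gamma_1,\ldots,\Gamma_{g-1})$ of sublattices of $\Lambda$ whose indices add up to $d$. Its \emph{sum} is the lattice $\Gamma=\Gamma_1+\cdots+\Gamma_{g-1}$. The simple combs of a given type form a path connected set. They are unramified, and their image in homology is $\langle e_1,e_2\rangle\oplus\Gamma$.

\begin{lem}[{cf. \cite[\S4]{BL99}}]\label{lem: combs}
Choose $g$ points of $E\times F$ with distinct images in $E$ and distinct images in $F$. Any $f\in X_0$ whose image contains them is a simple comb.
\end{lem}

\begin{proof}
The source has degree $1$ over $E$. Hence one component $B$ maps isomorphically to $E$, and the others map into fibers $\{x\}\times F$. The image of $B$ is the graph of a map $E\to F$. This map is zero on $\hh_1$, because $\beta$ has no component in $\hh_1(E)\otimes\hh_1(F)$, so it is constant. Thus $f(B)$ contains at most one of the points, and there are components $D_1,\ldots,D_{g-1}$ which cover distinct fibers.

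Each of $B,D_1,\ldots,D_{g-1}$ has positive geometric genus, and the source has arithmetic genus $g$. It follows that they are smooth of genus $1$, that the dual graph is a tree, and that any other component is rational, hence contracted. By stability, a maximal connected union of rational components would meet three of the elliptic ones, and in particular two of the $D_j$. This is impossible, because the $D_j$ have disjoint images. So there are no other components, and each $D_j$ is attached to $B$.
\end{proof}

\subsection{Moves between types}\label{ssec: moves}
A \emph{move} replaces two entries of a type by two lattices with the same sum and the same total index in $\Lambda$.

\begin{lem}[{cf. \cite[\S2.3]{Za22}}]\label{lem: moves}
The sums of types are exactly the admissible lattices. Two types with the same sum are related by a sequence of moves.
\end{lem}

\begin{proof}
Put $k=g-1\geq2$. If a type has sum $\Gamma$ of index $m$, then $d/m=\sum_j[\Gamma:\Gamma_j]$ is an integer $\geq k$. Conversely, an admissible $\Gamma$ of index $m$ is the sum of the type $(\Gamma,\ldots,\Gamma,\Gamma')$, where $\Gamma'\subseteq\Gamma$ is a fixed sublattice of index $d/m-k+1$. We bring every type with sum $\Gamma$ to this form.

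For $i\neq j$, there is a move which replaces $\Gamma_i$ by $N=\Gamma_i+\Gamma_j$, and $\Gamma_j$ by any sublattice of $N$ of index $[N:\Gamma_i]+[N:\Gamma_j]-1$. Applying it to $(i,j)=(1,2),\ldots,(1,k)$ in turn, we reach $\Gamma_1=\Gamma$. From then on, the move for $(1,j)$ replaces $\Gamma_j$ by any sublattice of $\Gamma$ of the same index. Identify $\Gamma$ with $\zz^2$. For $j=2,\ldots,k-1$ in turn, we may thus arrange that $\Gamma_j$ and $\Gamma_k$ have the form $\zz\oplus n\zz$ and $n'\zz\oplus\zz$, and then the move for $(j,k)$ makes $\Gamma_j=\Gamma$. Finally, we replace $\Gamma_k$ by $\Gamma'$.
\end{proof}

\subsection{Reduction of Theorem \ref{thm: main} to Claim \ref{claim: key}}\label{ssec: reduction}
We compare components of the nearby fibers by means of the following notion.

\begin{defn}\label{defn: good}
A point $c\in X_0$ is \emph{good} if
\begin{enumerate}
\item[(a)] each neighborhood of $c$ in $X$ meets $X_t$ for all sufficiently small $t$; and
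\item[(b)] some neighborhood of $c$ in $X$ meets at most one irreducible component of $X_t$ for each $t\neq0$.
\end{enumerate}
\end{defn}

A good point $c$ singles out a component $W_t(c)$ of $X_t$ for all small $t\neq0$. If $c'$ is a good point interior to the neighborhood in (b), then (a) for $c'$ shows that $W_t(c')=W_t(c)$ for small $t$. Therefore the germ at $t=0$ of $t\mapsto W_t(c)$ is constant along any path of good points.

\begin{claim}\label{claim: key}
\begin{enumerate}
\item Every simple comb is good, and the maps near it with $t\neq0$ have smooth sources.
\item Two simple combs whose types differ by a move are joined by a path of good points in $X_0$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Proposition \ref{prop: small t} assuming Claim \ref{claim: key}]
For each of the finitely many admissible $\Gamma$, choose a simple comb $c_\Gamma$ whose type has sum $\Gamma$. Being unramified is an open condition, so by part (1) of the claim, the maps near $c_\Gamma$ with $t\neq0$ lie in $V_t(\Gamma)$. Hence, for small $t\neq0$, the set $W_t(c_\Gamma)\cap V_t$ is an irreducible component of $V_t$ contained in $V_t(\Gamma)$. It remains to show that $V_t$ has no other components for small $t\neq0$.

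Otherwise, there are nonzero $t_n\to0$ and components of $V_{t_n}$ whose closures $W_n$ differ from all the $W_{t_n}(c_\Gamma)$. Fix $g$ points of $\cc^2$ whose images in $E\times F$ are as in Lemma \ref{lem: combs}. By Lemma \ref{lem: points}, some $f_n\in W_n$ passes through their images in $A_{t_n}$. Since $X\to\Delta$ is proper, we may assume that $f_n$ converges to a point $c\in X_0$. By Lemma \ref{lem: combs}, $c$ is a simple comb, so $W_n=W_{t_n}(c)$ for large $n$. By Lemma \ref{lem: moves} and the claim, $c$ is joined to some $c_\Gamma$ by a path of good points. Thus $W_n=W_{t_n}(c_\Gamma)$ for large $n$, a contradiction.
\end{proof}

In \S\ref{sec: covers}, we define regular teeth and construct paths of them. In \S\ref{sec: deformations}, we show that a comb with regular teeth is good, and deduce Claim \ref{claim: key}.

\section{Regular covers of an elliptic curve}\label{sec: covers}

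\subsection{Definition and the case of isogenies}\label{ssec: regular}
Let $\phi:(D,p)\to(F,0)$ be a tooth of genus $n$. We use the notation of \S\ref{ssec: periods} on the Kuranishi space $K$ of $(D,p)$. Let $e_4^*\in\hh^1(F,\zz)$ take the values $0,1$ on $e_3,e_4$, and put
$$ \zeta=\phi^*dw, \qquad \xi=\phi^*e_4^*, \qquad \gamma=\Pi(\xi). $$
Since $\int_F dw\wedge e_4^*=1/d$, formula \eqref{eqn: bilinear} gives
\begin{equation}\label{eqn: nonzero}
\zeta(a)\cdot\gamma=\frac{\deg\phi}{d}\neq0 \qquad\text{wherever } \Pi(\zeta)=0.
\end{equation}
Trivialize the cotangent line at the marked point over $K$, so that the values of the $\omega_i$ at this point form a holomorphic function $\omega(p):K\to\cc^n$. On $K\times\cc$, with last coordinate $h$, consider the $2n$ equations
\begin{equation}\label{eqn: tooth}
\Omega\,\zeta(a)=\zeta(b), \qquad \omega(p)=h\gamma.
\end{equation}

\begin{defn}\label{defn: regular}
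The tooth is \emph{regular} if \eqref{eqn: tooth} has a solution over the point $(D,p)\in K$, necessarily unique by \eqref{eqn: nonzero}, and at this solution
\begin{enumerate}
\item the $2n$ equations have independent differentials; and
\item either $h\neq0$, or $h$ has nonzero differential on the solution manifold.
\end{enumerate}
\end{defn}

The choices made do not matter. A change of symplectic basis multiplies $\Pi(\zeta)$, $\gamma$ and $\omega(p)$ by one invertible holomorphic matrix, and a change of trivialization multiplies $\omega(p)$ and $h$ by a unit. For smooth $D$, the existence of a solution says that $\phi$ is a tangential cover in the sense of \cite{TV90}, or a quasi-traceless cover in the sense of \cite{Za22}.

\begin{lem}\label{lem: isogeny}
Isogenies are regular.
\end{lem}

\begin{proof}
Here $\Omega$ is a coordinate on $K$, and $\zeta(a)$, $\gamma$, $\omega(p)$ are nonzero scalars. The Jacobian matrix of \eqref{eqn: tooth} with respect to $(\Omega,h)$ is triangular and invertible, and $h\neq0$.
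\end{proof}

\subsection{Paths of covers of genus $2$}\label{ssec: genus 2}
Let $T_1\to F$ and $T_2\to F$ be the isogenies given by lattices $\Gamma_1,\Gamma_2\subseteq\Lambda$. Join the origins of $T_1$ and $T_2$ by a copy of $\pp^1$, which carries the marked point and is contracted to $0\in F$. We call the resulting tooth the \emph{fork} of $(\Gamma_1,\Gamma_2)$. Its image in homology is $\Gamma_1+\Gamma_2$, and its degree is the total index of the pair.

The next lemma is the classical normal form for a cover of genus $2$; compare \cite{Ka03}.

\begin{lem}\label{lem: normal form}
Two teeth of genus $2$ with the same degree and the same image $\Gamma$ in homology induce the same homomorphism $\zz^4\to\Lambda$ in suitable symplectic bases.
\end{lem}

\begin{proof}
In a fixed oriented basis of $\Gamma$, write $\phi_*(x)=(\langle x,u\rangle,\langle x,v\rangle)$, where the brackets denote the intersection form. Then $u,v$ is a basis of a primitive sublattice of $\hh_1(D)$, and $n:=\langle u,v\rangle=\deg\phi/[\Lambda:\Gamma]$. It suffices to find a symplectic basis in which $u=a_1$ and $v=nb_1+a_2$.

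Start from a basis with $u=a_1$, and write $v=ma_1+nb_1+r$ with $r\in R:=\zz a_2\oplus\zz b_2$. For $y\in R$, the symplectic transformation
$$ x\longmapsto x+\langle x,a_1\rangle y+\langle x,y\rangle a_1 $$
fixes $u$ and changes $(m,r)$ to $(m+\langle r,y\rangle,\,r-ny)$. We may also act by $\mathrm{SL}(R)$. First make $r=la_2$; then $\gcd(l,n)=1$ by primitivity. Taking $y=b_2$ makes $r$ primitive, so we may assume $r=a_2$. Taking $y=-mb_2$ now makes $m=0$ and keeps $r$ primitive. A last element of $\mathrm{SL}(R)$ restores $r=a_2$.
\end{proof}

\begin{prop}\label{prop: path}
Forks are regular. Two forks with the same degree and the same image in homology are joined by a path of regular teeth in the space of pointed stable maps to $F$.
\end{prop}

\begin{proof}
Let $\mathcal D\to\Sieg$ be the family of theta divisors of principally polarized abelian surfaces. Its fiber $D_\Omega$ is the stable genus $2$ curve of compact type with period matrix $\Omega$ \cite[Ch.~11]{BiL04}. It is a Kuranishi family at each point, since the period map is a left inverse of the classifying map and both spaces have dimension $3$. By \cite{Kn83}, $\overline{\mathcal M}_{2,1}$ is the universal curve over $\overline{\mathcal M}_2$, and the cotangent line at the marked point is the relative dualizing sheaf. So the germs of $\mathcal D$ are the Kuranishi spaces of pointed curves, and the entries of $\omega(p)$ are the sections $\omega_1,\omega_2$ of this sheaf. The node of a fiber $T_1\cup T_2$ represents $T_1\cup\pp^1\cup T_2$, with the marked point on $\pp^1$.

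Choose bases for the two forks as in Lemma \ref{lem: normal form}. The forks then have the same classes $\zeta$ and $\xi$, and both period matrices lie in
$$ H=\{\Omega\in\Sieg:\Omega\,\zeta(a)=\zeta(b)\}. $$
Since $\zeta(a)\neq0$, these are two independent affine linear equations, and $H$ is a convex open subset of a complex line. Each point $p$ of $\mathcal D|_H$ defines a tooth, by integrating $\zeta$ from $p$. By \eqref{eqn: nonzero}, $\gamma=(\gamma_1,\gamma_2)$ does not vanish on $H$. We may thus eliminate $h$, and identify the solution space of \eqref{eqn: tooth} with the zero scheme $Q\subset\mathcal D|_H$ of
$$ \eta=\gamma_2\omega_1-\gamma_1\omega_2. $$
Let $H^\circ\subset H$ be the locus where $D_\Omega$ is smooth and the two zeros of $\eta$ are distinct. Over $H^\circ$, the equations are independent and $Q$ is an unramified double cover. Moreover $h\neq0$ there, because $\omega_1$ and $\omega_2$ have no common zero on a smooth curve. So the points of $Q$ over $H^\circ$ are regular teeth.

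Next, consider the fiber $T_1\cup T_2$ underlying either fork, and pass to a symplectic basis with $a_i,b_i$ on $T_i$. By \eqref{eqn: nonzero} for $T_i\to F$, all of $\zeta(a_1),\zeta(a_2),\gamma_1,\gamma_2$ are nonzero. In particular, $\eta$ restricts to a nonzero holomorphic form on each $T_i$, so $Q$ meets this fiber only at the node. At the node, $\mathcal D$ has coordinates $\Omega_{11},\Omega_{22},x,y$, where $x$ and $y$ run along $T_1$ and $T_2$, and $s=xy$ is the parameter of the node. The form $\omega_1$ vanishes along $\{x=0\}$ and restricts to a nowhere vanishing form on $T_1$, and symmetrically for $\omega_2$. In the frame $dx/x=-dy/y$, we therefore have
$$ \omega(p)=(c_1x,\;c_2y), \qquad\text{with $c_1,c_2$ units.} $$
So the node solves \eqref{eqn: tooth} with $h=0$. Since $xy$ divides $\Omega_{12}$, the differentials of the four equations at this point are
$$ \zeta(a_1)\,d\Omega_{11},\qquad \zeta(a_2)\,d\Omega_{22},\qquad c_1\,dx-\gamma_1\,dh,\qquad c_2\,dy-\gamma_2\,dh. $$
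They are independent, and $h$ is a local coordinate on $Q$. Hence the fork is regular.

The first two equations determine $\Omega_{11}$ and $\Omega_{22}$ in terms of $s$, so $s$ is a local coordinate on $H$. On $Q$, the function $s=xy$ is a unit times $h^2$. Thus for small $s\neq0$, the fiber is smooth and contains two distinct zeros of $\eta$, which shows that $H^\circ\neq\emptyset$. Consequently the singular fibers lie over a discrete subset of $H$, and the double zeros lie over a discrete subset of its connected complement. So $H\setminus H^\circ$ is countable, and we can join the two period matrices by a path whose interior lies in $H^\circ$. Lift the interior to $Q$. Since $Q\to H$ is proper and has a single point over each endpoint, the lift extends continuously to the two forks.
\end{proof}

\section{Deformations of combs}\label{sec: deformations}

\subsection{The local equations}\label{ssec: local}
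We now solve the period equations \eqref{eqn: period equations} near a comb.

\begin{prop}\label{prop: local model}
A comb whose teeth are regular is good. In the maps near it with $t\neq0$, all the nodes joining the teeth to $E$ are smoothed.
\end{prop}

\begin{proof}
Let $f:C\to A_0$ be the comb, with notation as in Definition \ref{defn: comb}. Let $K$ be the Kuranishi space of $C$, and let $s_j$ be the parameter of the node $p_j$. The locus $K_0=\{s_1=\cdots=s_k=0\}$ is the product of the Kuranishi spaces of $(E,x_1,\ldots,x_k)$ and of the $(D_j,p_j)$. Take the symplectic basis of $\hh_1(C)$ made of $a_0=e_1$, $b_0=e_2$ on $E$ and of symplectic bases of the teeth, and write
$$ \Omega=\begin{pmatrix}\Omega_{00}&v^{\mathsf T}\\ v&Z\end{pmatrix}. $$
A vector in $\cc^{g-1}$, such as $v$, has one block for each tooth. In this proof, the subscript $j$ on a vector denotes its $j$th block. Let $\zeta(a),\zeta(b),\xi(a),\xi(b)\in\cc^{g-1}$ have as blocks the period vectors of the teeth from \S\ref{ssec: regular}, and put $\gamma=\xi(b)-Z\xi(a)$. On $K_0$, the matrix $Z$ is block diagonal and $\gamma_j$ is the vector $\gamma$ of the $j$th tooth. In particular, $\gamma_j\neq0$ on $K$, by \eqref{eqn: nonzero}.

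By \eqref{eqn: lattice}, the periods of our two classes are as follows.
$$
\begin{array}{c|cc}
 & \text{$a$-periods} & \text{$b$-periods}\\ \hline
f^*dz & (1,\;t\xi(a)) & (\tau,\;t\xi(b))\\
f^*dw & (0,\;\zeta(a)) & (t,\;\zeta(b))
\end{array}
$$
The first $a$-period of $f^*dz$ is $1$, so \eqref{eqn: relation} allows us to omit the first entry of $\Pi(f^*dw)$ from \eqref{eqn: period equations}. The remaining equations of $S\subset K\times\Delta$ are
\begin{equation}\label{eqn: S}
\Omega_{00}+t\,v\cdot\xi(a)=\tau, \qquad Z\zeta(a)=\zeta(b), \qquad v=t\gamma.
\end{equation}

By Lemma \ref{lem: plumbing}, $v_j=s_ju_j$ for a holomorphic vector $u_j$. Since $\omega_0$ has no zeros on $E$, the restriction of $u_j$ to $K_0$ is a unit times the vector $\omega(p_j)$ of the $j$th tooth. After rescaling $s_j$, we may assume that this unit is $1$. Introduce new variables $h_1,\ldots,h_k$, and define $P\subset K\times\Delta\times\cc^k$ by
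\begin{equation}\label{eqn: P}
\Omega_{00}+t\,v\cdot\xi(a)=\tau, \qquad Z\zeta(a)=\zeta(b), \qquad u_j=h_j\gamma_j \quad (j=1,\ldots,k).
\end{equation}
As $\gamma_j\neq0$, each $h_j$ is a holomorphic function of the other variables on $P$, so we may regard $P$ as a subspace of $K\times\Delta$. If $t\neq0$, the equation $s_ju_j=t\gamma_j$ forces $s_j\neq0$, which is the second assertion of the proposition. It is then equivalent to $u_j=h_j\gamma_j$ with $h_j=t/s_j$. Hence the set
$$ S'=P\cap\{t=s_1h_1=\cdots=s_kh_k\} $$
is contained in $S$, and coincides with $S$ over $t\neq0$.

Restrict \eqref{eqn: P} to $t=s_1=\cdots=s_k=0$. We get the equation $\Omega_{00}=\tau$, in which $\Omega_{00}$ is a coordinate on the Kuranishi space of $(E,x_1,\ldots,x_k)$, together with the system \eqref{eqn: tooth} for each tooth. These systems involve disjoint sets of variables. Since the teeth are regular, $P$ contains the base point, it is smooth there, and it has a system of local coordinates which includes $t,s_1,\ldots,s_k$ and those $h_j$ which vanish at the base point. Let $J$ be the set of such $j$. For $j\notin J$, the function $h_j$ is a unit, and we use $s'_j=s_jh_j$ as a coordinate in place of $s_j$. In these coordinates, $S'\subset P$ is given by
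$$ s_jh_j=t \quad (j\in J), \qquad\qquad s'_j=t \quad (j\notin J). $$
In a coordinate polydisc of small radius $\epsilon$, the fiber of $S'$ over any $t\neq0$ is therefore either empty or a product of annuli and discs, and it is nonempty if $|t|<\epsilon^2$.

The nonemptiness gives condition (a) of Definition \ref{defn: good}. Since $S\times U\to X$ is open, we also obtain an open neighborhood $N$ of $f$ in $X$ such that, for each $t\neq0$, the set $N\cap X_t$ is empty or the holomorphic image of a connected manifold. Such an image lies in one irreducible component of $X_t$, and being open in $X_t$, it meets no other. This is condition (b).
\end{proof}

\subsection{Proof of Claim \ref{claim: key}}\label{ssec: proof of claim}
Part (1) follows from Lemma \ref{lem: isogeny} and Proposition \ref{prop: local model}, because a simple comb has no nodes other than those joining the teeth to $E$.

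For part (2), number the teeth so that the move replaces $(\Gamma_1,\Gamma_2)$ by $(\Gamma'_1,\Gamma'_2)$. In the first comb, let $x_2$ tend to $x_1$, avoiding the other attaching points. This gives a path of simple combs, and in the limit the first two teeth are replaced by the fork of $(\Gamma_1,\Gamma_2)$. Keeping the other teeth fixed, deform this fork to the fork of $(\Gamma'_1,\Gamma'_2)$ along the path of Proposition \ref{prop: path}. Then separate the two attaching points again, and proceed to the second comb through simple combs of its type. Every comb on this path has regular teeth, so it is good by Proposition \ref{prop: local model}. This proves Claim \ref{claim: key}, and with it Theorem \ref{thm: main}. \qed

\end{document}
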